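\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{conj}{Conjecture}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbf{Z}}
\newcommand\N{\mathbf{N}}
\newcommand\Zp{\mathbf{Z}_p}
\newcommand\Qp{\mathbf{Q}_p}
\newcommand\Et{\widetilde{\mathbf{E}}}
\newcommand\At{\widetilde{\mathbf{A}}}
\newcommand\Bt{\widetilde{\mathbf{B}}}
\newcommand\G{\mathcal{G}}
\newcommand\cC{\mathcal{C}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\an{\text{-}\mathrm{an}}
\newcommand\eps{\varepsilon}
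\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Frac{Frac}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Nm{Nm}
\DeclareMathOperator\ev{ev}

\title{Analytic vectors in rings of periods for arbitrary $p$-adic Lie extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_\infty/K$ be an infinitely ramified $p$-adic Lie extension of dimension $d$. Poyeton conjectured that, if $K_\infty$ contains a cyclotomic extension, then the $\Gamma_n$-analytic vectors of the ring of periods $\Bt_K^I$ form a ring of series in $d$ variables. We prove this for suitably chosen subgroups $\Gamma_n$, for every compact interval $I\subset(0,+\infty)$ and for every $K_\infty$, with no cyclotomic hypothesis. The analytic vectors are the functions on the product of an annulus and a polydisc. We also show that the choice of the subgroups matters: for arbitrary $\Gamma_n$, the conjecture is false in every dimension $d\geq 2$.
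\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $K$ be a finite extension of $\Qp$, with absolute Galois group $\G_K$. Let $K_\infty/K$ be an infinitely ramified Galois extension whose group $\Gamma_K$ is a $p$-adic Lie group of dimension $d$. For a compact interval $I$, we write $\Bt_K^I$ for the invariants of the ring of periods $\Bt^I$ under $\Gal(\overline K/K_\infty)$.

When $K_\infty$ is the cyclotomic extension, the overconvergent $(\varphi,\Gamma)$-modules of Cherbonnier and Colmez \cite{CC98} are defined over rings of functions on annuli. Berger \cite{Ber16} showed that these rings can be recovered from the locally analytic vectors of $\Bt_K^I$. For a general extension, Berger and Colmez \cite{BC16} described the analytic vectors of the field $\widehat{K_\infty}$, after extension of scalars, by power series in $d-1$ variables. These results led Poyeton to the following conjecture \cite[\S 6.2]{Poy25}. In it, $\Gamma_n=\Gamma_0^{p^n}$ for a small open subgroup $\Gamma_0$ of $\Gamma_K$, and unramified twists of the cyclotomic extension also count as cyclotomic.

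\begin{conj}[Poyeton]
Assume that $K_\infty$ contains a cyclotomic extension. For $n\gg0$, the ring $(\Bt_K^I)^{\Gamma_n\an}$ consists of the convergent series in $d$ of its elements.
\end{conj}

The case treated in \cite[\S 6.4]{Poy25} is that of a tower of $\Zp$-extensions whose first step is cyclotomic, with $\min(I)$ large. As in that proof, and as in the cyclotomic case, one of the variables lives on an annulus, so negative powers of it are allowed. The coefficient field must also be allowed to grow with the residue field. Our main result is the following.

\begin{theoA}
Let $K_\infty/K$ be any infinitely ramified $p$-adic Lie extension of dimension $d$, and let $I=[r,s]$ with $0<r\leq s$. There is an open uniform subgroup $\Gamma_0$ of $\Gamma_K$ such that, for every $n\geq0$, the Banach algebra $(\Bt_K^I)^{\Gamma_n\an}$ is isometrically isomorphic to the algebra of series
\[
\sum_{i\in\Z\times\N^{d-1}}a_i\,T_1^{i_1}\cdots T_d^{i_d},\qquad a_i\in L,
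\]
which converge for $w/s\leq v_p(T_1)\leq w/r$ and $v_p(T_2),\dots,v_p(T_d)\geq0$. Here $w>0$ and the finite unramified extension $L/\Qp$ depend on $n$.

There is also a fundamental system of open uniform subgroups, independent of $I$, such that for each $I$ this description holds for all but finitely many of them. If $d=1$, it holds for every sufficiently small open subgroup.
\end{theoA}

Thus neither solvability nor the presence of a cyclotomic extension is needed. The second point goes against the expectation expressed in \cite{Poy25}. The condition $0\notin I$ cannot be removed: for the anticyclotomic extension and $0\in I$, the locally analytic vectors are constants \cite[\S 6.3]{Poy25}.

One would like Theorem A to hold for an arbitrary $\Gamma_0$. This is false, even if the word ``series'' is given a very weak meaning. We say that a Banach algebra $A$ is a \emph{ring of series in $d$ variables} if there exist a finite extension $L\subset A$ of $\Qp$, an integer $0\leq\ell\leq d$, units $x_1,\dots,x_\ell$ and elements $x_{\ell+1},\dots,x_d$ of $A$, such that every element of $A$ is a sum $\sum a_ix^i$ over $i\in\Z^\ell\times\N^{d-\ell}$, with $a_i\in L$ and $a_ix^i\to0$. The expansion need not be unique.

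\begin{theoB}
Let $K/\Qp$ be unramified of degree $d\geq2$, let $K_\infty$ be the Lubin--Tate extension attached to $p$, and let $\Gamma_0$ be any open uniform subgroup of $\Gamma_K$. If $s/r$ is large enough, then for all $n\gg0$ the ring $(\Bt_K^{[r,s]})^{\Gamma_n\an}$ is not a ring of series in $d$ variables.
\end{theoB}

So $\Gamma_0$ has to depend on $I$ in Theorem A. After a finite extension of $K$, the towers of Theorem B satisfy the hypotheses of \cite[\S 6.4]{Poy25}, and the theorem stated there also requires a suitable choice of the $\Gamma_n$. In this paper, analytic always means $\Qp$-analytic. Theorem B is therefore compatible with \cite[Thm.~4.4]{Ber16}, which concerns $K$-analytic vectors.

Several related results are known. When $K_\infty$ contains a cyclotomic extension, Porat \cite{Por24} proved that equivariant vector bundles on the Fargues--Fontaine curve descend to locally analytic ones, and that the higher locally analytic vectors of $\Bt_K^I$ vanish. For $\Zp$-extensions, Poyeton \cite{Poy24} related locally analytic vectors to lifts of the field of norms. Wei \cite{Wei26} recently constructed such a lift, and a nonconstant pro-analytic vector, for the anticyclotomic extension and odd $p$. For arbitrary $K_\infty$, Gao, Porat and Poyeton \cite{GPP26} described the pro-analytic vectors of $\mathbf B_{\mathrm{dR}}^+$, and singled out rings of Robba type as a much harder case.

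The idea of the proof of Theorem A is that a small open subgroup of $\Gamma_K$ is abelian modulo a large power of $p$. By class field theory, one of its coordinates is then very close to a character of the Galois group of its fixed field. This character defines a $\Zp$-extension, in general not contained in $K_\infty$, whose ramification we control uniformly by a theorem of Sen. We decomplete along this extension. The analytic vectors can then be computed exactly, provided that the subgroup is thinner in the chosen direction than in the others.

\section*{Structure of the paper}
Section 1 collects what we need on rings of periods and analytic vectors. In \S 2 we decomplete along a ramified $\Zp$-extension, with explicit constants. In \S 3 we choose the subgroups and construct the auxiliary $\Zp$-extensions. Theorem A is proved in \S 4 and Theorem B in \S 5.

\section{Rings of periods and analytic vectors}

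\subsection{The rings $\Bt^I$}
Let $\Et$ be the tilt of $\mathbf C_p$, with valuation $v$ and ring of integers $\Et^+$, and let $\At^+=W(\Et^+)$. For $\rho>0$, put
\[
\lambda_\rho=\frac{p-1}{p\rho},\qquad V_\rho\Big(\sum_k p^k[x_k]\Big)=\inf_k\big(k+\lambda_\rho v(x_k)\big).
\]
This is a multiplicative valuation on $\At^+[1/p[\varpi]]$, where $\varpi$ is any pseudo-uniformizer \cite[\S 1.4]{FF18}. It satisfies $V_\rho\circ\varphi=V_{\rho/p}$. Throughout, $I=[r,s]$ with $0<r\leq s$, and $\rho$ denotes an element of $I$ unless stated otherwise. The ring $\Bt^I$ is the completion of $\At^+[1/p[\varpi]]$ for $V_I=\inf_\rho V_\rho=\min(V_r,V_s)$.

We give a Tate algebra $\Bt^I\langle c_1,\dots,c_d\rangle$ the Gauss extensions of the $V_\rho$, and use the following terminology in it.
\begin{itemize}
\item We write $x\equiv y$ if $V_I(x-y)>0$. If $y$ is a unit, we write $x\approx y$ if $x/y\equiv1$. Note that $x^p\approx y^p$ implies $x\approx y$.
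\item A family $(f_i)$ is an \emph{orthogonal basis} of a closed subspace if it spans a dense subspace of it and $V_\rho(\sum a_if_i)=\min V_\rho(a_if_i)$ for all $\rho$.
\item An operator $T$ \emph{gains} $b$, where $b$ is a function of $\rho$, if $V_\rho(Tx)\geq V_\rho(x)+b(\rho)$ for all $x$ and $\rho$. We use the same word in characteristic $p$, for the valuation $v$.
\end{itemize}
If $T-1$ gains a positive constant, then $T$ is an automorphism which preserves every $V_\rho$. Hence a uniformly small perturbation of an orthogonal basis is an orthogonal basis. In particular, the variables $c_j$ may be replaced by any elements $z_j\equiv c_j$.

\subsection{Fields of norms}\label{ss:norms}
Let $F$ be a finite extension of $\Qp$ with residue field $k_F$ and absolute ramification index $e_F$. Let $F_\infty/F$ be an infinite totally ramified $p$-adic Lie extension, and let $H=\Gal(\overline F/F_\infty)$. By \cite{Sen72} and \cite[\S\S 2--4]{Win83}, the field of norms of $F_\infty/F$ is a subfield $E=k_F(\!(\pi)\!)$ of $\Et$, with $v(\pi)=1/e_F$. Its completed perfection is $\Et^H$. Its separable closure is dense in $\Et$ and has Galois group $H$.

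The next lemma is a standard consequence of the method of Tate \cite{Tat67}; compare the axiom (TS1) of \cite{BC08}.

\begin{lemm}\label{l:tate}
\begin{enumerate}
\item The $[\pi]^i$, for $i\in\Z[1/p]$, form an orthogonal basis of $(\Bt^I)^H$ over $W(k_F)[1/p]$.
\item Let $H$ act continuously, semilinearly and isometrically on a Tate algebra $\cC$ over $\Bt^I$. Let $x\in\cC$ satisfy $V_I(hx-x)\geq b$ for all $h\in H$. For every $\eps>0$, there is $x'\in\cC^H$ with $V_I(x-x')\geq b-\eps$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $H_2\subset H_1$ be open normal subgroups of $H$. Choose $\bar\beta\in\Et^{H_2}$ whose trace to $\Et^{H_1}$ is $1$. Taking $p$-th roots repeatedly, we make $v(\bar\beta)\leq0$ as close to $0$ as we wish. Since $\Tr[\bar\beta]\in1+p[\bar\beta]\At^+$, the element $\beta=[\bar\beta]/\Tr[\bar\beta]$ of $(\Bt^I)^{H_2}$ has trace $1$, and $V_I(\beta)$ is as close to $0$ as we wish.

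For (1), orthogonality follows from the inequality $V_\rho([x+y]-[x]-[y])\geq1+\lambda_\rho\min(v(x),v(y))$. The closed span $B$ of the $[\pi]^i$ contains $W((\Et^+)^H)$, as one sees modulo powers of $(p,[\pi])$. Any $x\in(\Bt^I)^H$ is approximated by finite sums $y=\sum p^k[y_k]$ with the $y_k$ fixed by some $H_2$. Taking $H_1=H$, we see that it is also approximated by the elements $\Tr(\beta y)$, which lie in $B$.

For (2), choose open normal subgroups $H=H_0\supset H_1\supset\cdots$ such that $V_I(hx-x)\geq b+k$ for $h\in H_k$. Let $R_k$ be a set of representatives of $H_{k-1}/H_k$. Choose $\beta_k$ as above for $H_k\subset H_{k-1}$, with $V_I(\beta_k)\geq-\eps/2^k$. Put $x_0=x$ and
\[
x_k=\sum_{h\in R_1\cdots R_k}h(\beta_1\cdots\beta_kx).
\]
Then $x_{k+1}-x_k$ and all the $hx_k-x_k$, $h\in H$, have valuation at least $b+k-\eps$. We take $x'=\lim x_k$.
\end{proof}

\subsection{Laurent rings}
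\begin{defi}
Let $L/\Qp$ be finite and unramified. A closed subring $\cR$ of a Tate algebra over $\Bt^I$ is a \emph{Laurent ring}, written $\cR=L\langle x_1^{\pm1},x_2,\dots,x_\ell\rangle$, if:
\begin{itemize}
\item $x_1\approx[\varpi]$ for some pseudo-uniformizer $\varpi$ of $\Et$, and $V_\rho(x_j)=0$ for all $\rho$ and all $j\geq2$;
\item the $x^i$, for $i\in\Z\times\N^{\ell-1}$, form an orthogonal basis of $\cR$ over $L$.
\end{itemize}
\end{defi}

Such a ring is the algebra of functions on the product of the annulus $\lambda_sv(\varpi)\leq v_p(T_1)\leq\lambda_rv(\varpi)$ and a closed unit polydisc. In particular, it is an integrally closed domain.

\begin{lemm}\label{l:change}
Let $\cR=L\langle x_1^{\pm1},x_2,\dots,x_\ell\rangle$ and let $\delta_1,\dots,\delta_\ell\geq1$. Let $x_j'\in\cR$ satisfy $x_1'\approx x_1^{\delta_1}$ and, for $j\geq2$, $x_j'\equiv P_j(x_j)$ with $P_j\in\cO_L[T]$ monic of degree $\delta_j$. Then the $x'_j$ are the variables of a Laurent ring $\cR'\subset\cR$, and $\cR$ is the orthogonal direct sum of the $\cR'x^i$ with $0\leq i_j<\delta_j$. In particular, $\cR\cap\Frac\cR'=\cR'$.
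\end{lemm}

\begin{proof}
The elements $x^ix_1^{\delta_1k_1}\prod_{j\geq2}P_j(x_j)^{k_j}$, for $0\leq i_j<\delta_j$ and $k\in\Z\times\N^{\ell-1}$, form an orthogonal basis of $\cR$. The $x^i(x')^k$ are a uniformly small perturbation of this basis.
\end{proof}

\subsection{Analytic vectors}
Let $G$ be an open uniform subgroup of $\Gamma_K$, and let $\G$ be its inverse image in $\G_K$. A basis of the lattice $\log G$ gives coordinates $G\simeq\Zp^d$. The ring $\cC^{\mathrm{an}}(G,\Bt^I)$ of analytic functions on $G$ is the Tate algebra in these coordinates. The group $\G$ acts on it by $(hf)(g)=h(f(h^{-1}g))$, and this action is continuous and preserves each $V_\rho$. By definition of analytic vectors, sending $x$ to its orbit map $g\mapsto g(x)$ gives an isometric isomorphism
\[
(\Bt_K^I)^{G\an}=\cC^{\mathrm{an}}(G,\Bt^I)^{\G}.
\]
We always make this identification. Thus the symbols $V_\rho$, $\equiv$ and $\approx$, applied to analytic vectors, refer to their orbit maps.

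\section{Decompletion along a $\Zp$-extension}

We keep the notation of \S\ref{ss:norms}, and assume that $F_\infty/F$ is a $\Zp$-extension. We fix $\sigma\in\Gal(F_\infty/F)$ such that
\begin{equation}\label{e:sigma}
0<\alpha:=v(\sigma\pi/\pi-1)<\infty\qquad\text{and}\qquad v(\sigma^p\pi/\pi-1)\leq(p+\tfrac14)\alpha.
\end{equation}
Let $\Delta=\sigma-1$ and, for $m\in\Z$, let $E_m=k_F(\!(\pi^{1/p^m})\!)$.

\subsection{Characteristic $p$}
The following lemma plays the role of the invertibility of $\gamma-1$ on the kernel of $\psi$ in \cite{CC98}.

\begin{lemm}\label{l:charp}
The operator $\Delta$ gains $\alpha/p^m$ on $E_m$. It is bijective on $\Et^H/E_m$, and its inverse gains $-\frac34\alpha/p^m$.
\end{lemm}

\begin{proof}
Using Frobenius, we may assume that $m=0$. Let $D$ be the derivation $(\sigma\pi-\pi)\,d/d\pi$ of $E$. By the binomial formula, $\Delta$ and $D$ gain $\alpha$, and $\Delta-D$ gains $2\alpha$. Hence $\Delta^p-D^p$ gains $(p+1)\alpha$. Since $\Delta^p=\sigma^p-1$, we obtain $v(D^p\pi/\pi)=p\alpha+\eta$ with $0\leq\eta\leq\alpha/4$.

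As $D^p$ is a derivation, we have $D^p=\mu D$ for some $\mu\in E$ with $v(\mu)=(p-1)\alpha+\eta$. As $D^p$ commutes with $D$, we have $D\mu=0$. So $D^{p-1}-\mu$ maps $E$ into $\ker D=E^p$. On $E/E^p$, the operator $D$ therefore has the inverse $\mu^{-1}D^{p-2}$, which gains $-(\alpha+\eta)$. Since $2\alpha>\alpha+\eta$, the operator $\Delta$ is also invertible there, with the same bound. By Frobenius, $\Delta$ is invertible on $E_j/E_{j-1}$, and its inverse gains $-(\alpha+\eta)/p^j$.

Given $y\in E_j$, we can thus find $x\in E_j$ with $v(x)\geq v(y)-(\alpha+\eta)/p^j$ and $y-\Delta x\in E_{j-1}$. We then have $v(y-\Delta x)\geq v(y)-\eta/p^j$. By induction, $\Delta$ is bijective on $E_j/E_0$, and its inverse gains
\[
-\alpha/p-\eta(p^{-1}+\dots+p^{-j})\geq-\tfrac34\alpha.
\]
We conclude by completing the union of the $E_j/E_0$.
\end{proof}

\subsection{Characteristic $0$}
Let $B=(\Bt^I)^H$ and $L'=W(k_F)[1/p]$. Put $\eps_m(\rho)=\lambda_\rho\alpha/p^m$, and let $m_0\in\Z$ be the smallest integer such that $\eps_{m_0}(r)\leq1/4$. Then
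\begin{equation}\label{e:m0}
\frac{r}{4ps}\leq\eps_{m_0}(\rho)\leq\frac14\qquad\text{and}\qquad p^{-m_0}\geq\frac r{4p\alpha}.
\end{equation}
Let $\cM=B\langle z_1,\dots,z_\ell\rangle$, with $\ell\geq0$. Suppose that $\sigma$ is extended to a continuous automorphism of $\cM$ such that $V_I(\sigma z_j-z_j)\geq1/2$ for all $j$. For $m\geq m_0$, let $\cM_m$ be the set of $x\in\cM$ for which $V_\rho(\Delta^kx)-k\eps_m(\rho)$ is bounded below, for $k\geq0$ and $\rho\in I$.

The element $\Delta^k(xy)$ is a sum of terms $\Delta^ix\cdot\Delta^jy$ with $i+j\geq k$. So the $\cM_m$ form an increasing sequence of $\sigma$-stable $L'$-algebras. We put $B_m=B\cap\cM_m$; this is the ring obtained for $\ell=0$.

\begin{prop}\label{p:decomp}
Let $m\geq m_0$.
\begin{enumerate}
\item The ring $\cM_m$ is closed, and $\Delta$ gains $\eps_m$ on it.
\item It has a complement in $\cM$ which is orthogonal for every $V_\rho$. The operator $\Delta$ is bijective on $\cM/\cM_m$, and its inverse gains $-\frac34\eps_m$.
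\item We have $B_m=L'\langle y_m^{\pm1}\rangle$ for some $y_m\approx[\pi]^{1/p^m}$. If $z_j'\in\cM_m$ and $z'_j\equiv z_j$ for all $j$, then $\cM_m=L'\langle y_m^{\pm1},z'_1,\dots,z'_\ell\rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\eps=\eps_m$, so that $2\eps\leq1/2$. Let $\cM'$ be the closed span of the $[\pi]^iz^k$ with $i\in p^{-m}\Z$, and let $\cM''$ be the closed span of the other monomials.

If $T$ is a bounded $k_F$-linear operator on $\Et^H$, with $T\pi^j=\sum_it_{ij}\pi^i$, we define an operator $[T]$ on $\cM$ by
\[
[T]([\pi]^jz^k)=\sum_i[t_{ij}][\pi]^iz^k.
\]
If $T$ and $T'$ gain $b$ and $b'$, then $[T]$ gains $\lambda_\rho b$, and $[T][T']-[TT']$ gains $1+\lambda_\rho(b+b')$. Moreover $\Delta-[\Delta]$ gains $1/2$, by the hypothesis on the $z_j$. Write
\[
\Delta=\begin{pmatrix}P&Q\\R&S\end{pmatrix}\quad\text{on }\cM'\oplus\cM''.
\]
By Lemma \ref{l:charp}, $P$ gains $\eps$, $Q$ gains $0$ and $R$ gains $2\eps$. Let $T$ be the inverse given by that lemma, seen as an operator on the closed span of the $\pi^i$ with $i\notin p^{-m}\Z$. Then $S[T]-1$ and $[T]S-1$ gain $\frac12-\frac34\eps\geq\frac14$ on $\cM''$. So $S$ is invertible, and $S^{-1}$ gains $-\frac34\eps$.

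We now use the graph transform of hyperbolic dynamics. The graph of $\Lambda:\cM'\to\cM''$ is stable under $\Delta$ if and only if
\[
\Lambda=S^{-1}(\Lambda P+\Lambda Q\Lambda-R).
\]
The right-hand side preserves the set of operators $\Lambda$ which gain $\frac54\eps$, and it improves the gain of a difference of two such operators by $\frac14\eps$. It therefore has a fixed point $\Lambda$ in this set. The graph $\cM_\Lambda$ is orthogonal to $\cM''$ and projects isometrically onto $\cM'$.

On $\cM_\Lambda$, the operator $\Delta$ acts through $P+Q\Lambda$, which gains $\eps$. Hence $\cM_\Lambda\subset\cM_m$. On $\cM/\cM_\Lambda\simeq\cM''$ it acts through $S-\Lambda Q$, whose inverse gains $-\frac34\eps$. The class of an element $x\in\cM_m$ in this quotient thus has valuation at least $V_\rho(\Delta^kx)-\frac34k\eps(\rho)$ for all $k$, and is zero. So $\cM_m=\cM_\Lambda$, which proves (1) and (2).

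Apply this with $\ell=0$, and put $y_m=(1+\Lambda)([\pi]^{1/p^m})$. Its product with $(1+\Lambda)([\pi]^{-1/p^m})$ is $\equiv1$, so $y_m$ is a unit of $B_m$. For any $\ell$, the projections to $\cM'$ of the $y_m^i(z')^k$ are a uniformly small perturbation of the monomial basis of $\cM'$. This proves (3).
\end{proof}

\section{Approximation of $p$-adic Lie extensions by $\Zp$-extensions}

\subsection{The subgroups $U_{n,a}$}
Let $\mathfrak g$ be the Lie algebra of $\Gamma_K$, and let $\mathfrak i\neq0$ be that of its inertia subgroup. The dimension $d'$ of $\mathfrak i$ is $d$ or $d-1$. Choose a basis $X_1,\dots,X_d$ of $\mathfrak g$ whose first $d'$ elements span $\mathfrak i$. If $K_\infty$ contains $\mu_{p^\infty}$, we also require that the derivative of the cyclotomic character kills $X_2,\dots,X_d$. This is possible because that derivative is nonzero on $\mathfrak i$.

Let $\mathfrak u=\bigoplus\Zp X_j$. After multiplying the basis by a power of $p$, we may assume that $[\mathfrak u,\mathfrak u]\subset p^2\mathfrak u$, and that $U=\exp\mathfrak u$ is an open uniform subgroup of $\Gamma_K$ with inertia subgroup $J=\exp(\mathfrak u\cap\mathfrak i)$ (see \cite[Ch.~9]{DDMS}). For $0\leq a\leq n$, we put
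\[
U_{n,a}=\exp\big(p^{n+a}\Zp X_1\oplus p^n\Zp X_2\oplus\dots\oplus p^n\Zp X_d\big),\qquad U_n=U_{n,0}.
\]
These lattices satisfy the same bracket condition as $\mathfrak u$. So $U_{n,a}$ is uniform, and $U_{n,a}^p=U_{n+1,a}$. Let $K_n$ be the fixed field of $U_n$, and let $L_n$ be its maximal subfield unramified over $\Qp$.

For a given $n$, we define coordinates on $U_n$ by $\log g=p^n\sum_jc_j(g)X_j$. The coefficients of degree $k$ of the Campbell--Hausdorff series have valuation at least $-(k-1)$. Hence
\begin{equation}\label{e:bch}
c_j(hg)=c_j(h)+c_j(g)\mod p^{n+1},
\end{equation}
as convergent power series in $c(h)$ and $c(g)$ with coefficients in $\Zp$.

\subsection{The auxiliary characters}
\begin{prop}\label{p:psi}
There are integers $\nu,k_1\geq0$ with the following property. For every $n\geq\nu+k_1+2$, the field $F=K_{n+1}$ has a continuous character $\psi:\G_F\to\Zp$ such that:
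\begin{enumerate}
\item $p\psi=c_1$ modulo $p^{n-\nu}$;
\item $\psi$ is surjective and defines a totally ramified $\Zp$-extension $F_\infty/F$;
\item the element $\sigma\in\Gal(F_\infty/F)$ with $\psi(\sigma)=p^{k_1}$ satisfies \eqref{e:sigma}, with $\alpha\leq3p^{k_1}$.
\end{enumerate}
\end{prop}

\begin{proof}
If $K_\infty$ contains $\mu_{p^\infty}$, then $c_1$ is a multiple of the logarithm of the cyclotomic character. We take $\psi=c_1/p$ and $\nu=0$. Otherwise, let $p^\nu$ be the order of $\mu_{p^\infty}(K_\infty)$. By \eqref{e:bch}, $c_1/p$ defines a homomorphism $\G_F\to\Z/p^n$. By local class field theory, the maximal abelian pro-$p$ quotient of $\G_F$ is the product of $\mu_{p^\infty}(F)$ and a free $\Zp$-module. Modulo $p^{n-\nu}$, our homomorphism kills the first factor, so it lifts to a character $\psi$. This gives (1). Since $\exp(p^{n+1}X_1)\in J$, the character $\psi$ maps inertia onto $\Zp$, which gives (2).

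Let $U[w]$ be the ramification groups of $U=\Gal(K_\infty/K_0)$ in the upper numbering, and let $e=e_{K_0}$. We apply Sen's theorem \cite{Sen72} over the completion of $K_\infty^J$. It provides an integer $\kappa\geq0$ such that
\[
U[(j+\kappa)e]\subset J\cap U_j\quad(j\geq0),\qquad J\cap U_j\subset U[(j-\kappa)e]\quad(j\geq\kappa).
\]
Let $\Psi$ be the inverse Herbrand function of $F/K_0$, so that the ramification group $\G_F[\Psi(w)]$ has image $U_{n+1}\cap U[w]$ in $U$ \cite[Ch.~IV]{Ser}. The slope of $\Psi$ is $e_F/e$ beyond $(n+1+\kappa)e$, so $\Psi((n+3+\kappa)e)\geq2e_F$. Put $k_0=2\kappa+2$. It follows that $\G_F[2e_F]$ contains a lift of $\exp(p^{n+1+k_0}X_1)$. We will choose $k_1\geq k_0$, so by (1) the value of $\psi$ on this lift has valuation $k_0$.

Let $b_k$ be the largest integer such that $\psi(\G_F[b_k])\supset p^k\Zp$. We have just shown that $b_{k_0}\geq2e_F$. The reciprocity map identifies $\psi(\G_F[i])$ with the image of $1+\mathfrak m_F^i$ \cite[Ch.~XV]{Ser}, and $(1+\mathfrak m_F^i)^p=1+\mathfrak m_F^{i+e_F}$ for $i>e_F$. Therefore
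\[
b_{k_0}\leq(k_0+2)e_F,\qquad b_{k+1}=b_k+e_F\quad(k\geq k_0).
\]
Let $\gamma\in\Gal(F_\infty/F)$ satisfy $\psi(\gamma)=1$, and let $\alpha_k=v(\gamma^{p^k}\pi/\pi-1)$. The field of norms preserves ramification \cite[\S 3.3]{Win83}, that is, $e_F\alpha_k$ is the lower ramification number $b_0+\sum_{j=1}^kp^j(b_j-b_{j-1})$. For $k\geq k_0$, we obtain
\[
\alpha_k=\frac{p^{k+1}}{p-1}+\vartheta,\qquad|\vartheta|\leq(k_0+2)p^{k_0},
\]
with $\vartheta$ independent of $k$. Choose $k_1$ such that $p^{k_1}\geq4(k_0+2)p^{k_0+1}$; this choice does not depend on $n$. Then $p^{k_1}\leq\alpha_{k_1}\leq3p^{k_1}$ and $\alpha_{k_1+1}-p\alpha_{k_1}=(1-p)\vartheta\leq\alpha_{k_1}/4$, which is (3).
\end{proof}

\section{The structure of the analytic vectors}

We prove the following more precise form of Theorem A.

\begin{theo}\label{t:main}
There is an integer $a_0\geq1$, depending only on $K_\infty/K$ and the $X_j$, with the following property. If $I=[r,s]$ and $a_0+\log_p(s/r)\leq a\leq n-a_0$, then
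\[
(\Bt_K^I)^{U_{n,a}\an}=L_n\langle x_1^{\pm1},x_2,\dots,x_d\rangle
\]
is a Laurent ring, and $x_1\approx[\varpi]$ with $v(\varpi)\geq rp^{-nd-a-a_0}$.
\end{theo}

To deduce Theorem A, fix one admissible pair $(n_0,a)$ and take $\Gamma_0=U_{n_0,a}$, so that $\Gamma_n=U_{n_0+n,a}$. For the system independent of $I$, take the groups $U_{2n,n}$. If $d=1$, then $U_{n,a}=U_{n+a}$, and all small open subgroups occur.

For the rest of this section, we assume that
\begin{equation}\label{e:range}
k_1+6+\log_p(s/r)\leq a\leq n-\nu-1.
\end{equation}
Let $F$, $\psi$ and $\sigma$ be given by Proposition \ref{p:psi}. We use the notation of \S 2, so that $H=\ker\psi$ and $L'=L_{n+1}$. Let $\G$ be the inverse image of $U_{n,a}$ in $\G_K$, and let $\G'=\G\cap\G_F=\psi^{-1}(p^{a-1}\Zp)$. The group $\G'/H$ is topologically generated by $\tau=\sigma^{p^{a-1-k_1}}$, and $(c_2,\dots,c_d)$ identifies $\G/\G'$ with $(\Z/p)^{d-1}$. Put
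\[
\cC=\Bt^I\langle c_1,\dots,c_d\rangle\ \subset\ \cC_a=\Bt^I\langle c_1/p^a,c_2,\dots,c_d\rangle.
\]
These are the rings of analytic functions on $U_n$ and on $U_{n,a}$, and the inclusion does not decrease any $V_\rho$. We want to compute $A=\cC_a^{\G}$. We take invariants under $H$, $\tau$ and $\G/\G'$ in turn.

\subsection{Invariants under $H$}
By \eqref{e:bch} and Proposition \ref{p:psi}, for $h\in\G_F$ we have in $\cC$
\begin{equation}\label{e:action}
hc_1=c_1-p\psi(h)\mod p^{a+1},\qquad hc_j=c_j\mod p.
\end{equation}
Lemma \ref{l:tate} gives $z_1,\dots,z_d\in\cC^H$ with $V_I(z_1-c_1)\geq a+\frac34$ and $V_I(z_j-c_j)\geq\frac34$. Then $\cM:=\cC^H=B\langle z_1,\dots,z_d\rangle$, and Proposition \ref{p:decomp} applies to $\cM$.

We have $V_I(\Delta z_1+p^{k_1+1})\geq a+\frac34$ and $V_I(\Delta z_j)\geq\frac34$. Replace each $z_j$ by its projection to $\cM_{m_0}$. Since $\frac34\eps_{m_0}<\frac14$, item (2) of that proposition shows that now
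\begin{equation}\label{e:z}
z_j\in\cM_{m_0},\qquad V_I(z_1-c_1)\geq a+\tfrac12,\qquad V_I(z_j-c_j)\geq\tfrac12\qquad\text{in }\cC.
\end{equation}
Let $z=z_1/p^a$. Then $\cN:=\cC_a^H=B\langle z,z_2,\dots,z_d\rangle$. For $m\geq m_0$, the closure of $\cM_m$ in $\cN$ is the Laurent ring
\[
\cN_m=L'\langle y_m^{\pm1},z,z_2,\dots,z_d\rangle,
\]
which is therefore stable under $\tau$.

\subsection{Invariants under $\tau$}
Let $A'=\cC_a^{\G'}=\cN^{\tau=1}$, and let $m_1=m_0+a$.

\begin{lemm}\label{l:upper}
We have $A'\subset\cN_{m_1}$.
\end{lemm}

\begin{proof}
By \eqref{e:action} and \eqref{e:z}, $\tau^p$ moves each of $z,z_2,\dots,z_d$ by an element of valuation at least $1/2$. Also, $\tau^p-1=\Delta^{p^{a-k_1}}$ modulo $p\Z[\sigma]$. Consider $\cN/\cN_{m_1}=(B/B_{m_1})\langle z,z_2,\dots,z_d\rangle$. On this space, $\tau^p-1$ is the sum of $\Delta^{p^{a-k_1}}$, acting on the coefficients, and of an operator which gains $1/2$. By Proposition \ref{p:decomp}, the first operator raises $V_\rho$ by at most $\frac34p^a\eps_{m_1}<\frac12$. Hence $\tau^p-1$ is injective on $\cN/\cN_{m_1}$.
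\end{proof}

We now construct invariants by following the flow of $\tau$ until $z_1$ vanishes. This is a variant of the Taylor series projections of \cite[\S 5]{Ber16} and \cite[\S 6.4]{Poy25}.

\begin{lemm}\label{l:flow}
There is $\xi\in\cN_{m_0}$ such that $\xi\equiv z$ and $\tau\xi=\xi-1$. There are $u_1,\dots,u_d\in A'$ such that $u_1\approx y_{m_0}$ and $u_j\equiv z_j$ for $j\geq2$.
\end{lemm}

\begin{proof}
Let $i=a-1-k_1$, so that $\tau-1=\sum_{k\geq1}\binom{p^i}k\Delta^k$. If $k<p^{i-1}$, the binomial coefficient is divisible by $p^2$. If $k\geq p^{i-1}$, then $k\eps_{m_0}\geq p^3/4\geq2$ by \eqref{e:m0} and \eqref{e:range}. So $\tau-1$ gains $2$ on $\cM_{m_0}$. For $f\in\cM_{m_0}$, we can therefore define
\[
\Phi_f(T)=\sum_{k\geq0}\binom Tk(\tau-1)^kf\in\cM_{m_0}\langle T\rangle.
\]
We have $V_\rho(\Phi_f-f)\geq V_\rho(f)+1$. Applying $\tau$ to the coefficients of $\Phi_f(T)$ gives $\Phi_f(T+1)$.

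By \eqref{e:action} and \eqref{e:z}, we have $V_I((\tau-1)z_1+p^a)\geq a+\frac12$ in $\cM_{m_0}$. Hence
\[
p^{-a}\Phi_{z_1}(T)=z-T+\eta(T),\qquad V_I(\eta)\geq\tfrac12.
\]
The map $T\mapsto z+\eta(T)$ is a contraction of the unit ball of $\cN_{m_0}$. So $\Phi_{z_1}$ has a unique zero $\xi$ in this ball, and $\xi\equiv z$. For every $f$, we have $\tau(\Phi_f(\xi))=\Phi_f(\tau\xi+1)$. Taking $f=z_1$ gives $\tau\xi+1=\xi$ by uniqueness. Thus every $\Phi_f(\xi)$ is fixed by $\tau$. We take $u_1=\Phi_{y_{m_0}}(\xi)$ and $u_j=\Phi_{z_j}(\xi)$.
\end{proof}

\begin{prop}\label{p:Aprime}
We have $A'=L'\langle x^{\pm1},u_2,\dots,u_d\rangle$, where $x\approx[\pi]^{1/p^m}$ for some $m$ with $m_0\leq m\leq m_1$.
\end{prop}

\begin{proof}
Let $y=y_{m_1}$, so that $u_1\approx y^{p^a}$. By Lemma \ref{l:change}, we have Laurent rings
\[
\cR_0=L'\langle u_1^{\pm1},u_2,\dots,u_d\rangle\subset A',\qquad\cR_1=L'\langle y^{\pm1},u_2,\dots,u_d\rangle,
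\]
and $\cN_{m_1}=\cR_1\langle\xi\rangle$. Let $\ev:\cN_{m_1}\to\cR_1$ be the evaluation at $\xi=0$. An element of $A'$ which is divisible by $\xi$ is divisible by $\tau^k\xi=\xi-k$ for all $k\in\N$, so it is zero. Thus $\ev$ is injective on $A'$. Moreover $A'=\cN_{m_1}^{\tau=1}$ is integrally closed, because $\cN_{m_1}$ is.

Since $\ev(u_1)\approx y^{p^a}$, Lemma \ref{l:change} shows that $\ev$ preserves each $V_\rho$ on $\cR_0$, and that $\cR_1$ is free of rank $p^a$ over $\ev(\cR_0)$. Let $\delta$ be the degree of $\Frac\cR_1$ over $\Frac\ev(A')$, which divides $p^a$, and let $\Nm$ be the corresponding norm. As $y$ is integral over $\ev(A')$, we have $\Nm(y)=\ev(x)$ for some $x\in A'$.

We claim that $x\approx y^\delta$. Write $y^{p^a}=\ev(u_1)(1+\eta)$ with $V_I(\eta)>0$. Taking norms gives
\[
\ev(x^{p^a}/u_1^\delta-1)=\Nm(1+\eta)-1.
\]
Compute the characteristic polynomial of $\eta$ over $\ev(\cR_0)$ in the orthogonal basis $(y^i)_{0\leq i<p^a}$. All its coefficients, except the leading one, have $V_\rho>0$. So every extension of $V_\rho$ from $\Frac\ev(\cR_0)$ to an algebraic closure is positive on all the conjugates of $\eta$, and hence on $\Nm(1+\eta)-1$. We apply this to an extension of the valuation $V_\rho$ of $A'$, transported by $\ev$. This gives $x^{p^a}\approx u_1^\delta\approx y^{\delta p^a}$, and the claim follows.

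By Lemma \ref{l:change}, $\cR_2=L'\langle x^{\pm1},u_2,\dots,u_d\rangle$ is a Laurent ring contained in $A'$, and $\cR_1$ is free of rank $\delta$ over $\ev(\cR_2)$. So $\ev(\cR_2)$ and $\ev(A')$ have the same field of fractions. Therefore $\ev(A')\subset\cR_1\cap\Frac\ev(\cR_2)=\ev(\cR_2)$, and $A'=\cR_2$.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:main}}
We have $A=(A')^{\G/\G'}$. For $j\geq2$ we have $u_j\equiv c_j$, so that $gu_j\equiv u_j-c_j(g)$ for $g\in\G$. In particular, $\G/\G'$ acts faithfully on $A'$. Let $\Tr$ be its trace. The element $\beta_0=\prod_{j\geq2}u_j^{p-1}$ satisfies $\Tr\beta_0\equiv(-1)^{d-1}$. So $\beta=\beta_0/\Tr\beta_0\in A'$ has trace $1$, and $V_I(\beta)\geq0$.

For $g\in\G$, we have $gx\approx[\zeta_g]x$, where $\zeta_g$ is the residue of $(g\pi/\pi)^{1/p^m}$. Since $H$ fixes $gx/x$, we have $\zeta_g\in k_F^\times$. The cocycle $(\zeta_g)$ of the $p$-group $\G/\G'$ with values in $k_F^\times$ is a coboundary. After multiplying $x$ by a Teichm\"uller lift, we may thus assume that $gx\approx x$ for all $g$. Then $x_1=\Tr(\beta x)$ lies in $A$, and $x_1\approx x$.

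For $2\leq j\leq d'$, put $P_j=T^p-T$. If $d'=d$, then $L'=L_n$. If $d'=d-1$, then $L'/L_n$ is the extension of degree $p$ cut out by $c_d$ modulo $p$. In that case we choose $b\in\cO_{L'}$ with $gb\equiv b+c_d(g)$, and put $P_d=T+b$. In all cases $gP_j(u_j)\equiv P_j(u_j)$. So $x_j=\Tr(\beta P_j(u_j))$ lies in $A$, and $x_j\equiv P_j(u_j)$.

By Lemma \ref{l:change}, $\cR=L_n\langle x_1^{\pm1},x_2,\dots,x_d\rangle$ is a Laurent ring contained in $A$, and $A'$ is free over $\cR$ of rank
\[
[L':L_n]\prod_{j\geq2}\deg P_j=p^{d-1}=|\G/\G'|.
\]
By Galois theory, $\Frac\cR$ is the fixed field of $\G/\G'$ in $\Frac A'$. Hence $A=A'\cap\Frac\cR=\cR$.

Finally, $x_1\approx[\varpi]$ with $v(\varpi)\geq p^{-m_0-a}/e_F$. We have $e_F\leq e_{K_0}p^{(n+1)d}$, and $p^{-m_0}\geq r/(12p^{k_1+1})$ by \eqref{e:m0}. This proves the theorem for any large enough $a_0$.\qed

\section{The Lubin--Tate case}

We now prove Theorem B. We construct an analytic vector which behaves like a unit at the radius $r$. If the ring were a ring of series, this vector would be close to a true unit, and Theorem \ref{t:main} at the radius $s$ rules out such a unit.

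Let $K/\Qp$ be unramified of degree $d\geq2$, and let $q=p^d$. We use the Lubin--Tate group with $[p](T)=T^q+pT$. Its law $\oplus$ has coefficients in $\Zp$, and we identify $\Gamma_K$ with $\cO_K^\times$. By \cite[\S 9.2]{Col02}, there is $u\in\At^+$, whose reduction $\bar u$ is a pseudo-uniformizer, such that $g(u)=[g](u)$ and $\varphi^d(u)=u^q+pu$.

\subsection{Some analytic vectors}
Define $w_0,w_1,\ldots$ by the ghost equations
\begin{equation}\label{e:ghost}
\varphi^k(u)=\sum_{i=0}^kp^iw_i^{p^{k-i}}.
\end{equation}
By the lemma of Dwork and Cartier, the $w_k$ lie in $\At^+$, and their reductions $\bar w_k$ are the Witt components of $u$. In other words, $u=\sum p^k[\bar w_k^{1/p^k}]$.

\begin{lemm}\label{l:newton}
We have $v(\bar w_k)=(p/q)^kv(\bar u)$. Moreover, $V_\rho(u)$ increases to $+\infty$ as $\rho$ decreases to $0$.
\end{lemm}

\begin{proof}
The element $\varphi^d(u)/u=u^{q-1}+p$ is the sum of $[\bar u]^{q-1}$ and of $p$ times a unit. By multiplicativity, for every $\rho>0$,
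\[
V_\rho(u)=\sum_{j\geq1}\min\big(1,\lambda_\rho(q-1)v(\bar u)/q^j\big).
\]
This equals $k+\lambda_\rho v(\bar u)/q^k$ when $\lambda_\rho(q-1)v(\bar u)\in[q^k,q^{k+1}]$. Both assertions follow, by the definition of $V_\rho$.
\end{proof}

\begin{lemm}\label{l:orbit}
Let $l\geq2$ and $j\in\Z$, and suppose that $Y=\varphi^{j+dl}(u)$ satisfies $V_s(Y)\geq2$. Then $\varphi^j(u)$ is an analytic vector of $\Bt_K^I$ for $1+p^l\cO_K$. Its orbit map differs from the constant $\varphi^j(u)$ by a function $f$ with $V_\rho(f)\geq V_\rho(Y)$.
\end{lemm}

\begin{proof}
For $g=1+p^l\beta$, we have
\[
g(\varphi^ju)=\varphi^j(u)\oplus\exp_{\mathrm{LT}}\big(\varphi^j(\beta)\log_{\mathrm{LT}}Y\big).
\]
The map $\beta\mapsto\varphi^j(\beta)$ is $\Zp$-linear. The series $p^{-1}\log_{\mathrm{LT}}(pT)$ and its inverse $p^{-1}\exp_{\mathrm{LT}}(pT)$ lie in $T\Zp[\![T]\!]$. Since $V_I(Y)\geq2$, the lemma follows.
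\end{proof}

\subsection{Dominant monomials}
Suppose that a valuation on a ring of series is the minimum of the valuations of the terms. Call the terms which attain this minimum \emph{dominant}. The convex hull of their exponents is additive under products, as in Gauss's lemma. Consequently:
\begin{equation}\label{e:dom}
\parbox{0.85\textwidth}{if $fg-1$ has positive valuation, then $f$ has a single dominant term, and this term is an invertible monomial.}
\end{equation}
We apply this to a unit $h$ of $\Bt_K^I$, expanded in the basis of Lemma \ref{l:tate} for $K_\infty/K$. For each $\rho$ there is a single dominant term $b[\pi]^i$. It is locally constant in $\rho$, hence constant. We put $\omega(h)=iv(\pi)$. This number can be read at any one radius: if $V_\rho(h/(b[\varpi])-1)>0$ for some $\rho$, with $b\in K^\times$ and $\varpi\in\Et^\times$, then $\omega(h)=v(\varpi)$.

\begin{lemm}\label{l:monomial}
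Suppose that $A=(\Bt_K^I)^{\Gamma_n\an}$ is a ring of series in $d$ variables $x_1,\dots,x_d$, and that it has a unit $y$ with $V_r(y)\neq V_s(y)$. Then $V_r(\sum a_ix^i)=\min_iV_r(a_ix^i)$ for every convergent series.
\end{lemm}

\begin{proof}
For $0\leq j<d$, the element $t_j=\varphi^j(\log_{\mathrm{LT}}u)$ is nonzero and satisfies $g(t_j)=\varphi^j(g)t_j$. So the $t_j$ lie in $A$, and their orbit maps have nonzero Jacobian determinant. They are series in the $x_j$. By the chain rule, the orbit maps of the $x_j$ also have nonzero Jacobian determinant. In particular, no $x_j$ is zero.

Let $\mathcal S$ be the ring of formal series $P=\sum a_iT^i$ such that $a_ix^i\to0$. It carries the valuations $W_\rho(P)=\min V_\rho(a_ix^i)$, and it is complete for $W_I=\min(W_r,W_s)$. The map $P\mapsto P(x)$ from $\mathcal S$ to $A$ is surjective. By the chain rule and the previous paragraph, its kernel is stable under the $\partial/\partial T_j$.

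Suppose that $P\neq0$ lies in this kernel. After multiplying it by a monomial, we may assume that its dominant exponents for $W_r$ lie in $\N^d$. Let $i$ be a maximal one. Then $P'=\partial^iP/i!$ satisfies $W_r(P'-a_i)>v_p(a_i)$, so that $P'(x)\neq0$. This is a contradiction, so $\mathcal S\to A$ is bijective.

By the open mapping theorem, $V_I(P(x))-W_I(P)$ is bounded. Applying this to the powers of $P$ shows that it is zero. Some monomial $x^i$ satisfies $V_r(x^i)<V_s(x^i)$. Indeed, otherwise $V_I=W_s$ would be multiplicative, whereas $V_I(y)+V_I(y^{-1})<0$. The equality $V_I=W_I$, applied to $P\cdot T^{ki}$ for $k\gg0$, now gives $V_r(P(x))=W_r(P)$.
\end{proof}

\subsection{Proof of Theorem B}
Let $A=(\Bt_K^{[r,s]})^{\Gamma_n\an}$. The positive constants $C_1$ and $C_2$ below do not depend on $r$, $s$ or $n$. Fix $n_1\geq0$ such that
\[
U_{n+n_1}\subset\Gamma_n\subset1+p^{n-n_1}\cO_K\qquad(n\gg0).
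\]
Apply Theorem \ref{t:main} to the interval $[s,s]$ and the group $U_{n+n_1,a_0}$. A unit $h$ of $A$ is a unit of the resulting Laurent ring, so by \eqref{e:dom} it is $\approx bx_1^j$ there, for some $b\in K^\times$ and $j\in\Z$. For $n\gg0$, we deduce that
\begin{equation}\label{e:gap}
\omega(h)=0\quad\text{or}\quad|\omega(h)|\geq C_1sq^{-n}\qquad\text{for all }h\in A^\times.
\end{equation}

Fix $\rho_0>0$ with $V_{\rho_0}(u)\geq2$. Let $l=n-n_1$, and let $m$ be the largest integer such that $sp^{m-dl}\leq\rho_0$. Then $p^{-m}v(\bar u)\leq C_2sq^{-n}$. Since $d\geq2$, we can fix $k$ such that $(p/q)^kC_2<C_1$. By Lemma \ref{l:newton}, there is $C>1$ such that $V_{\rho_0/C}(u)\geq k+1$. From now on, we assume that $s/r\geq C$.

By Lemma \ref{l:orbit}, the $\varphi^{i-m}(u)$ with $i\geq0$ lie in $A$. For $V_r$, their orbit maps are constant modulo $p^{k+1}$. By \eqref{e:ghost} and induction on $i\leq k$, the element $\varphi^{-m}(w_i)$ lies in $A$, and for $V_r$ its orbit map is constant modulo $p^{k+1-i}$.

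Put $y=\varphi^{-m}(u)$ and $f=\varphi^{-m}(w_k)$. For $n\gg0$ we have $\lambda_rp^{-m}v(\bar u)<1$. The orbit maps then satisfy
\[
y\approx[\bar u^{1/p^m}]\qquad\text{and}\qquad V_r\big(f/[\bar w_k^{1/p^m}]-1\big)>0.
\]
In particular, $y$ is a unit of $A$ with $V_r(y)\neq V_s(y)$. By Lemma \ref{l:newton}, the quotient $\bar w_k^{(q/p)^k}/\bar u$ has valuation $0$, and its residue lies in $\mathbf F_q^\times$. Therefore
\[
V_r\big(f^{(q-1)(q/p)^k}y^{1-q}-1\big)>0.
\]
Suppose that $A$ is a ring of series in $d$ variables. By Lemma \ref{l:monomial} and \eqref{e:dom}, the dominant term of $f$ for $V_r$ is a unit $h$ of $A$, and $V_r(f/h-1)>0$. Evaluating the orbit maps at $1$, we find
\[
0<\omega(h)=p^{-m}(p/q)^kv(\bar u)<C_1sq^{-n}.
\]
This contradicts \eqref{e:gap}.\qed

\begin{rema}
We leave open whether the rings of Theorem B are nevertheless affinoid algebras, and whether the same failure occurs for every extension whose inertia group has dimension at least $2$.
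\end{rema}

\end{document}
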